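# Learning vs. Optimizing Bidders in Markets with Many Learners

Claude

*Autonomous unpublished manuscript*

## Abstract

Fikioris, Sivan and Tardos showed that a budgeted bidder who paces with a proportional controller holds a single strategic rival to that rival's Budgeted Stackelberg Equilibrium (BSE) value. We study markets with any number of learning bidders.

First, we show that two learners already break this guarantee. The optimizer can exceed her BSE value by an arbitrarily large factor in second-price auctions, and by $\Omega(T)$ in first-price auctions.

Second, we give a black-box method that removes the gain from adaptive play. Each learner keeps many copies of her algorithm, and in every round a common coin selects copy $j$ with probability proportional to $1/j$. For any auction format, any learning algorithms and any number of learners, an optimizer with finitely many bids then gains only $o(T)$ over committing to two stationary strategies. The proof is a de Finetti theorem for adaptive adversaries.

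Third, we use the method to hold the optimizer to her BSE value plus $o(T)$, with any number of learners, in both auction formats. In first-price auctions the learners need only the common coin and their own payments, and for fixed accuracy a polynomial horizon suffices.

## 1 Introduction

A learning algorithm is predictable, and a strategic opponent, the *optimizer*, can plan against it. Such an opponent can always commit to a fixed strategy and let the learner adapt. The central question of this area is which algorithms concede nothing more [BMSW18, DSS19, MMSS22].

Fikioris, Sivan and Tardos [FST26a] brought this question to budgeted auctions. They defined the BSE, in which the optimizer divides her time between two fixed strategies. They proved that the proportional controller, a basic form of the pacing used by advertising platforms, concedes only $O(T^{2/3})$ beyond it. Their later work [FST26b] treats general two-player budgeted games.

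Both papers have one learner. An advertising market has many, and each reacts to the others as well as to the optimizer. Is a market of pacing controllers robust? If it is not, can it be made robust without knowing the optimizer's values, or even observing her bids?

**Our Contributions.**

*Two controllers can be manipulated.* The optimizer can briefly lower the multiplier of a fast learner, which in turn lowers that of a slow one. She then buys cheaply for as long as the slow learner takes to recover. In second-price auctions this earns $T/8$ on instances whose BSE value is arbitrarily small (Theorem 2.2).

*Every market can be protected against adaptive play.* Our main result concerns a wrapper that we call *harmonic shuffling*. It never inspects the algorithms or their feedback, and only decides at random which copy handles each round. Against shuffled learners, a two-phase commitment is asymptotically optimal among all adaptive strategies (Theorem 2.3). The error does not depend on the number of learners or on the value distribution, and the learners need not converge to anything. To design a non-manipulable market, it is therefore enough to design one that behaves well against i.i.d. opponents.

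*The BSE bound for any number of learners.* In first-price auctions, shuffled proportional controllers with slightly perturbed bids hold the optimizer to her BSE value (Theorem 2.4). In second-price auctions we obtain the same conclusion when the platform runs the pacing (Theorem 2.5).

These results have costs. The coin must be hidden from the optimizer until she has bid. Our per-round errors decay as powers of $1/\log T$, far more slowly than the known two-player bounds. Appendix B shows that such a rate is unavoidable in our de Finetti theorem, but faster auction-specific algorithms may exist. Theorem 2.5 gives no rate and is not computationally efficient.

**Technical Overview.** Copy $j$ acts about once every $j\log T$ rounds, so the harmonic distribution spreads the rounds evenly over about $\log T$ time scales. To exploit a copy, the optimizer must vary her behavior at that copy's scale. We measure her variation at each scale by a relative entropy. These entropies telescope, so most scales carry very little. She could also react to a copy immediately after it acts, but it is unlikely to act again soon. Hence most copies face an almost stationary opponent (Lemma 4.1). All our positive results follow from this lemma.

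### Related Work

*Strategizing against learners.* Without budgets, non-manipulability of one learner is governed by swap regret and its variants [DSS19, MMSS22, ACM+25]. With budgets, [FST26b] obtain error $O(\sqrt T)$ for one learner in a finite game with full-information feedback. Collina, Fullerton, Liu and Weinberg [CFLW26] study joint non-manipulability of several learners in finite games. They show, among other things, that an efficient universal algorithm would give an approximation scheme for Nash equilibria. Theorem 2.3 is consistent with this barrier, since its benchmark is the outcome of the given algorithms, which need not be an equilibrium.

*Pacing with many bidders.* Pacing equilibria are due to [CKP+22, CKSS22]. We use the convex program for first-price equilibria from [CKP+22], and the idea of perturbing bids from [BCI+07]. Second-price pacing converges under structural conditions [BG19, AK26]. In general its equilibria are PPAD-hard [CKK24], as is simultaneous no-regret [YKK26].

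*Multi-scale arguments.* That a bounded sequence is nearly stationary at most scales underlies [Dru12] and the local repetition lemma of [FKT14]. Telescoping over scales also drives the swap-regret reductions of [DDFG24, PR24] and high-dimensional calibration [Pen25], where harmonic weights appear in [FM26]. We take this idea from those works. What we add is a version for arbitrary stateful, interacting algorithms facing an adaptive opponent, with no regret or convexity assumption. Classical finite de Finetti theorems [DF80] assume exchangeability, which our inputs lack.

## 2 Repeated Budgeted Auctions with Many Learners

There are learners $1,\dots,n$ and an optimizer, indexed by $0$. In each of $T$ rounds, values $v=(v_0,\dots,v_n)\in[0,1]^{n+1}$ are drawn independently from a joint distribution $\mathcal D$. Bidder $i$ maximizes the value she wins and must pay at most $\rho_iT$ with probability one, where $\rho_i>0$. Ties go to a learner, with the lowest index first. The optimizer knows $\mathcal D$ and the algorithms. When she bids, she sees $v_0$ and the entire past. We assume throughout that $T$ exceeds an absolute constant.

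**The controller.** Fix a cap $\Lambda\in[\max_{i\ge1}\rho_i,\infty]$. Learner $i$ starts at $\lambda_i=\rho_i$, bids $\lambda_iv_i$, pays some $p_i$, and updates
$$\lambda_i\leftarrow\min\{\Lambda,\ \lambda_i+\eta(\rho_i-p_i)\},\qquad \eta\in(0,1).\tag{1}$$
The controller of [FST26a] is the case $\Lambda=\infty$. As observed there, $p_i\le\lambda_i$ implies that $\lambda_i\ge\rho_i$ always. Summing (1) then shows that the learner spends at most $\rho_is$ in her first $s$ rounds.

A *stationary strategy* $S$ is a randomized map from $v_0$ to a bid.

**Definition 2.1 (BSE with many learners).** A *pacing equilibrium against $S$* consists of finite multipliers $\lambda\in[0,\Lambda]^n$ and a rule awarding the item to a highest bidder. Each learner $i$ must pay at most $\rho_i$ in expectation, with equality unless $\lambda_i=\Lambda$. Let $\mathcal E$ be the set of pairs $(U,P)$ of the optimizer's expected value and payment, over all $S$ and all equilibria against $S$. The BSE value is
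$$\mathrm{OPT}_\Lambda=\sup\{U:(U,P)\in\operatorname{conv}\mathcal E,\ P\le\rho_0\}.\tag{2}$$

For $n=1$ and $\Lambda=\infty$ this is the benchmark of [FST26a], except that we allow any tie-breaking rule, as is usual for pacing equilibria. Only Theorem 2.5 relies on this freedom.

**Theorem 2.2.** *Let two learners run (1).*

1. *For every $\varepsilon>0$ there is a second-price instance with $\mathrm{OPT}_\Lambda\le\varepsilon$ in which the optimizer earns at least $T/8$ in expectation, whenever $\Lambda$ and $\eta T$ are large enough.*
2. *There is a first-price instance in which, for every $\Lambda\ge100$, she earns $T\cdot\mathrm{OPT}_\Lambda+\Omega(T)$ whenever $\eta\to0$ and $\eta T\to\infty$.*

Both statements cover $\Lambda=\infty$ and $\eta=\Theta(T^{-2/3})$. The instances have finite support, so they also meet the distributional assumption of [FST26a].

**Harmonic shuffling.** Let
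$$J=\lceil\sqrt T\rceil,\qquad H=\sum_{j\le J}\frac1j,\qquad q_j=\frac1{jH}.$$
Each learner keeps $J$ copies of a *base algorithm*. In round $t$, a common coin draws $j_t\sim q$, which the optimizer learns only after bidding. Every learner lets her copy $j_t$ bid, and gives the round's feedback to that copy alone.

With *session length* $M$, a copy is reset each time it has handled $M$ rounds. Those $M$ rounds form a *session*. If the base algorithm spends at most $\rho_is$ in its first $s$ rounds for every $s$, then so does the shuffled learner.

Our main theorem allows any auction format, base algorithms and feedback. For a stationary strategy $S$, let $(U_M(S),P_M(S))$ be the optimizer's expected per-round value and payment in one $M$-round run of the base algorithms. The *commitment value* $\mathrm{COM}_M$ is (2) with $\mathcal E$ replaced by the set of these pairs.

**Theorem 2.3 (Main theorem).** *Suppose the optimizer has $K\ge2$ possible bids, one of which never incurs a payment, and that she pays at most $\Lambda<\infty$ per round. Let*
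$$\varepsilon=\sqrt{\frac{M\,\ln K\,\ln\ln T}{\ln T}}.$$
*Against shuffled learners with session length $M$, her optimal expected value is*
$$T\cdot\mathrm{COM}_M\pm O\big((1+\Lambda/\rho_0)\,\varepsilon T\big),$$
*where the hidden constant is absolute. A strategy with two stationary phases, followed by an idle phase, attains this value.*

The next two theorems allow arbitrary real bids and arbitrary $\mathcal D$.

For first-price auctions we shuffle the controller (1) without resets. The common coin also draws $\xi$ uniformly from $[0,\sigma]$. Learner $i$ bids $\lambda_iv_i-\xi$ with her selected copy, and abstains if this is negative. If she wins, she updates with $p_i=\lambda_iv_i$, which is her payment plus $\xi$. Otherwise she uses $p_i=0$. She therefore never exceeds her budget. If all learners abstain, the optimizer wins.

**Theorem 2.4 (First price).** *Let $\Lambda<\infty$, $\Gamma=\sum_{i\ge1}\Lambda/\rho_i$ and $\zeta\in(0,1/2]$. Set $\eta=\zeta^3/\Gamma$ and $\sigma=\Lambda\zeta$. If*
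$$T\ge(\Gamma/\zeta)^{\zeta^{-6}\ln(1/\zeta)},$$
*then every optimizer earns at most $T\cdot\mathrm{OPT}_\Lambda+O((1+\Lambda/\rho_0)\zeta T)$ in expectation, with an absolute hidden constant.*

*If every learner has positive mean value, then for a fixed instance the choice $\Lambda=(\ln T)^{1/12}$ gives the bound $T\cdot\mathrm{OPT}_\infty+\tilde O(T/(\ln T)^{1/12})$.*

For fixed $\zeta$, the required horizon is polynomial in $\Gamma$.

**Theorem 2.5 (Second price).** *Fix $n$, the budgets and $\Lambda<\infty$. A platform that observes the learners' values and the optimizer's bids can pace the learners, within their budgets and without knowing $\mathcal D$, so that every optimizer earns at most $T\cdot\mathrm{OPT}_\Lambda+o(T)$ in expectation.*

## 3 Warm-up Example – Manipulating Two Controllers

We prove Theorem 2.2(1) here, and part (2) in Appendix A. Let $1/\theta\ge2$ be an integer and let $\Lambda\ge1/\theta$. The budgets are $\rho_1=1$, $\rho_2=\theta^2$ and $\rho_0=602\,\theta^3$. There are four equally likely item types.

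| type | $v_0$ | $v_1$ | $v_2$ |
|---|---|---|---|
| main | $0$ | $1$ | $0$ |
| decoy | $0$ | $\theta^2$ | $0$ |
| shared | $\theta$ | $\theta$ | $\theta$ |
| prize | $1$ | $0$ | $\theta^3$ |

Prizes are cheap only when $\lambda_2$ is small, which in equilibrium requires $\lambda_1$ to be small. The optimizer can lower $\lambda_1$ by raising the price of main items, but she then wins decoys. In equilibrium she must bear this cost continuously. Against the controllers, a $\theta$ fraction of the time is enough.

**The BSE value.** We claim that in every equilibrium, the optimizer's value from prizes is at most $P/\theta^2$. If $\lambda_2\ge1/\theta$, each prize costs at least $\theta^2$ and the claim holds.

Otherwise learner 2 spends exactly $\theta^2$, of which less than $\theta^2/4$ goes to prizes. She must therefore win some shared items, so $\lambda_1\le\lambda_2<1/\theta$. Learner 1 then spends exactly $1$, of which at most $1/2$ goes to shared items and decoys.

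Let $r$ be the probability that the optimizer bids above $\theta^2\lambda_1$ when $v_0=0$. Learner 1 spends at most $(\theta^2\lambda_1+r\lambda_1)/4$ on main items, so $r\lambda_1\ge1$. The optimizer thus pays at least $r\theta^2\lambda_1/4\ge\theta^2/4$ for decoys. Prizes are worth $1/4$ in total, so the claim holds again.

Hence $\mathrm{OPT}_\Lambda\le\theta/4+\rho_0/\theta^2\le603\,\theta$.

**The manipulation.** Let $\tau=\lceil1/(\eta\theta)\rceil$, so that $\eta\theta\tau\in[1,2]$. Divide time into periods of $\tau/\theta$ rounds, and call the first $\tau$ rounds of each period its *push*. The optimizer bids as follows.

- On prizes she bids $\lambda_2$ and wins.
- On shared items she bids $\theta\max\{\lambda_1,\lambda_2\}$. She loses the tie, and the winner pays that amount.
- When $v_0=0$, she bids $\lambda_1$ during a push and $0$ otherwise.

Let $a_t$ and $c_t$ be the expectations of $\lambda_1$ and $\lambda_2$ in round $t$. The payments on shared items give
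$$a_{t+1}+c_{t+1}\le(1-\eta\theta/8)(a_t+c_t)+2\eta,$$
so $a_t\le16/\theta$ always. During a push, $a_{t+1}\le a_t+\eta(1-a_t/4)$. Summing over the push gives $\sum a_t\le4\tau+64/(\eta\theta)\le68\tau$.

On a shared item, learner 2 pays at least $\theta(\lambda_2-\lambda_1)^+$. Therefore
$$c_{t+1}\le c_t+\eta\theta^2-\tfrac{\eta\theta}{4}(c_t-a_t)^+ .$$
So a period that starts with $c_t=c$ ends with $c_t\le e^{-1/4}c+34+2$. It follows that $c_t\le163$ at the start of each period, and $c_t\le165$ always.

The optimizer's payment in a round is at most $\theta^2\lambda_1\mathbf 1\{\text{push}\}+\theta^3\lambda_2$, which she knows in advance. For $T\ge\tau/\theta$, these bounds have expected sum at most $(136+165)\theta^3T=\rho_0T/2$. Let her quit just before their running sum would exceed $\rho_0T$. By Markov's inequality, she is still active in each round with probability at least $1/2$, independently of that round's item. She earns at least $T/8$. ∎

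## 4 Non-manipulability of Shuffled Learners

We first remove the auction from the problem. Let $\mathcal M$ be a set of distributions on a space $\mathcal X$, closed under mixtures. Assume that each has density at most $K\ge2$ with respect to a fixed distribution $Q$.

Let $\mathcal F_t$ be the history after round $t$. An adversary picks an $\mathcal F_{t-1}$-measurable $\mu_t\in\mathcal M$. Then the *input* $X_t\sim\mu_t$ and the index $j_t\sim q$ are drawn independently. We write $\mu g$ for the mean of $g$ under $\mu$.

### 4.1 Most copies face a stationary opponent

**Lemma 4.1.** *Let $L\ge2$ and $\delta=10\ln K\ln L/\ln T$. For each copy $j$ there is a deterministic partition of $[T]$ into intervals, called epochs, with at most $T/L+J$ epochs over all copies. Each epoch carries a random distribution in $\mathcal M$ that is determined when the epoch starts. Write $\Theta_{j,t}$ for the one attached to copy $j$ at time $t$. These can be chosen so that the following holds.*

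*Let $g_{j,t}:\mathcal X\to[-G,G]$ be $\mathcal F_{t-1}$-measurable functions such that, within an epoch of copy $j$, we have $g_{j,t+1}=g_{j,t}$ whenever $j_t\ne j$. Put $g_t=g_{j_t,t}$ and $\Theta_t=\Theta_{j_t,t}$. Then*
$$\mathbb E\sum_t\big(g_t(X_t)-\ln\Theta_te^{g_t}\big)\le(\delta+4G/L)\,T,\tag{3}$$
$$\Big|\,\mathbb E\sum_t\big(g_t(X_t)-\Theta_tg_t\big)\Big|\le(\sqrt{2\delta}+4/L)\,GT.\tag{4}$$

The function $g_{j,t}$ may depend on the whole state of copy $j$. The lemma says that, as measured by any such function, the copy's next input might as well come from the fixed distribution of its epoch.

*Proof.* **Scales.** For $k\ge0$, cut $[T]$ into consecutive blocks of length $2^k$, the last possibly shorter. If $t$ lies in the block $W$ with first round $u$, define
$$\Theta^k_t=\mathbb E\Big[\frac1{|W|}\sum_{s\in W}\mu_s\ \Big|\ \mathcal F_{u-1}\Big]\in\mathcal M,\qquad h_k=\frac1T\sum_t\mathbb E\,\mathrm{KL}(\Theta_t^k\,\|\,Q)\in[0,\ln K].$$
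A random distribution $\Theta$ with mean $\bar\Theta$ satisfies
$$\mathbb E\,\mathrm{KL}(\Theta\|Q)=\mathbb E\,\mathrm{KL}(\Theta\|\bar\Theta)+\mathrm{KL}(\bar\Theta\|Q).$$
For $k\le k'$, the distribution $\Theta^{k'}$ on a block is the conditional mean of $\Theta^k_t$ for a uniformly random $t$ in that block. Hence
$$\frac1T\sum_t\mathbb E\,\mathrm{KL}(\Theta_t^k\,\|\,\Theta_t^{k'})=h_k-h_{k'}.\tag{5}$$
In particular, $h_k$ is nonincreasing.

**Epochs.** Let $k(j)$ be the largest $k\ge0$ with $q_j(2^k-1)\le1/L$. Let $k'(j)$ be the smallest $k$ with $q_j2^k\ge L$. Then $k(j)\le k'(j)$. The epochs of copy $j$ are the blocks of scale $k'(j)$, and $\Theta_{j,t}=\Theta_t^{k'(j)}$. Copy $j$ has at most $q_jT/L+1$ epochs, which gives the stated total.

**One copy.** Put $\varphi_{j,t}=g_{j,t}-\ln\Theta_{j,t}e^{g_{j,t}}$, so that $|\varphi_{j,t}|\le2G$ and $\Theta_{j,t}e^{\varphi_{j,t}}=1$. The left side of (3) equals $\sum_jq_j\sum_t\mathbb E[\mu_t\varphi_{j,t}]$.

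Fix $j$ and a block $W$ of scale $k(j)$ with first round $u$. This block lies inside one epoch of copy $j$. For $t\in W$, we have $\varphi_{j,t}=\varphi_{j,u}$ unless $j$ was drawn in one of the rounds $u,\dots,t-1$. That event has probability at most $1/L$. Since $\varphi_{j,u}$ is $\mathcal F_{u-1}$-measurable,
$$\frac1{|W|}\sum_{t\in W}\mathbb E[\mu_t\varphi_{j,t}]\le\mathbb E\big[\Theta_u^{k(j)}\varphi_{j,u}\big]+\frac{4G}L\le\mathbb E\,\mathrm{KL}\big(\Theta_u^{k(j)}\,\|\,\Theta_u^{k'(j)}\big)+\frac{4G}L .$$
The last step is the Donsker–Varadhan inequality $\mu\varphi\le\mathrm{KL}(\mu\|\Theta)+\ln\Theta e^\varphi$. By (5), the left side of (3) is at most
$$T\sum_jq_j\big(h_{k(j)}-h_{k'(j)}\big)+4GT/L.$$

**Telescoping.** The increment $h_i-h_{i+1}$ appears in this sum only for copies with $k(j)\le i<k'(j)$. These copies satisfy $2^{-i-1}/L<q_j<2^{-i}L$. Their indices therefore lie in an interval of the form $(x,2L^2x)$, and their total probability is at most
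$$\frac{1+\ln(2L^2)}{H}\le\frac{10\ln L}{\ln T}.$$
The increments sum to at most $\ln K$, which proves (3).

For (4), apply (3) to $\pm\gamma g$ with $\gamma=\sqrt{2\delta}/G$, and use Hoeffding's lemma in the form $\ln\Theta e^{\gamma g}\le\gamma\,\Theta g+\gamma^2G^2/2$. ∎

### 4.2 A de Finetti theorem for adaptive adversaries

We now show that a typical session is close, in total variation, to a mixture of i.i.d. sequences. Call a session *complete* if it receives all $M$ of its inputs by time $T$. Let $\varepsilon$ be as in Theorem 2.3.

**Theorem 4.2.** *For every adversary there is a probability measure $\nu$ on $\mathcal M$ such that, for every $f:\mathcal X^M\to[0,1]$,*
$$\Big|\frac MT\,\mathbb E\sum_{\text{complete sessions}}f(\text{inputs of the session})-\int\mu^{\otimes M}f\,d\nu(\mu)\Big|=O(\varepsilon).$$

*Proof.* We may assume $M\le\ln T$, since otherwise the claim is trivial. Use Lemma 4.1 with $L=(\ln T)^3$, so that $M\delta=O(\varepsilon^2)$.

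Call a session *clean* if it is complete and lies within one epoch of its copy. Every other session is in progress at the end of some epoch of its copy. So at most $T/L+J$ sessions are unclean.

For $\gamma>0$ and a sequence $w$ of $s\le M$ inputs, define
$$V_\Theta(w)=\ln\mathbb E\,e^{\gamma f(w,Y_{s+1},\dots,Y_M)}\in[0,\gamma],$$
where the $Y$'s are i.i.d. from $\Theta$. Let $w_{j,t}$ list the inputs received before round $t$ in the current session of copy $j$. Take $g_{j,t}(x)=V_{\Theta_{j,t}}(w_{j,t},x)$. These functions satisfy the lemma with $G=\gamma$, and
$$\ln\Theta_{j,t}e^{g_{j,t}}=V_{\Theta_{j,t}}(w_{j,t}).$$

Every summand of (3) is thus at least $-\gamma$. Over a clean session with epoch distribution $\Theta$, the summands telescope to $\gamma f-V_\Theta(\emptyset)$. Hoeffding's lemma gives $V_\Theta(\emptyset)\le\gamma\,\Theta^{\otimes M}f+\gamma^2/8$. Multiplying (3) by $M/(\gamma T)$, we get
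$$\frac MT\,\mathbb E\sum_{\text{clean}}\big(f-\Theta^{\otimes M}f\big)\le\frac{M\delta}\gamma+\frac\gamma8+\frac{4M}L+M^2\Big(\frac1L+\frac JT\Big).$$
With $\gamma=\sqrt{8M\delta}$, the right side is $O(\varepsilon)$. Applying the same bound to $1-f$ gives the other direction.

Let $\nu(A)$ be proportional to the expected number of clean sessions whose epoch distribution lies in $A$. This measure does not depend on $f$. Clean sessions cover all but an $M(1/L+J/T)=O(\varepsilon)$ fraction of the rounds, and the theorem follows. ∎

*Proof of Theorem 2.3.* We may assume $\varepsilon\le1$. Let $X_t=(v,b,\omega)$ consist of the values, the optimizer's bid, and fresh random bits for the base algorithms and the auction. Everything that happens in a session is a function of its inputs.

Let $\mathcal M$ be the set of laws of $X_t$ under stationary strategies. It is closed under mixtures. Its members have density at most $K$ with respect to the law obtained from a uniformly random bid.

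*Upper bound.* Apply Theorem 4.2 to the optimizer's average value in a session, and to her average payment divided by $\Lambda$. Incomplete sessions cover at most $JM$ rounds. So her expected value per round is at most $\int U_M\,d\nu+O(\varepsilon)$, while $\int P_M\,d\nu\le\rho_0+O(\Lambda\varepsilon)$. Mixing $\nu$ with the bid that never pays restores the budget constraint and loses $O(\Lambda\varepsilon/\rho_0)$ in value.

*Lower bound.* As in [FST26a], two strategies suffice in (2). Indeed, by Carathéodory's theorem a feasible point lies in a triangle of outcomes, and we can increase $U$ until it reaches an edge. Take two strategies and weights that come within $\varepsilon$ of $\mathrm{COM}_M$.

Let $\alpha=\Lambda\varepsilon/\rho_0$, which we may assume is below $1$. Play the two strategies consecutively, in these proportions, during the first $(1-\alpha)T$ rounds. Afterwards use the bid that never pays.

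Given $(j_t)_t$, the sessions are independent, and all but $3J$ of them are complete and lie within one phase. So the total payment has conditional mean at most $\rho_0T-\Lambda\varepsilon T+O(\Lambda MJ)$ and conditional variance at most $\Lambda^2MT$. By Chebyshev's inequality, it exceeds $\rho_0T-\Lambda$ with probability $O(\varepsilon)$. Quitting when less than $\Lambda$ remains makes the strategy feasible. Its expected value is at least $T(\mathrm{COM}_M-O(\alpha+\varepsilon))$. ∎

**Remark 4.3.** Theorem 4.2 applies to every bounded statistic of a session. Each learner's expected utility, and the expected welfare, are therefore also close to mixtures of their values against stationary opponents. The theorem applies equally when $b$ is the joint bid of several optimizers or a seller's reserve price.

## 5 Holding the Optimizer to the Budgeted Stackelberg Equilibrium

### 5.1 First-price auctions

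Using Theorem 2.3 here would require a horizon exponential in the controllers' convergence time. We avoid this by applying Lemma 4.1 directly to a convex potential.

*Proof of Theorem 2.4.* Let $m(\lambda)=\max_{i\ge1}\lambda_iv_i$. If the optimizer bids $b$, put $y=\min\{b,\Lambda\}+\xi$. Almost surely she wins exactly when $y>m(\lambda)$, and she then pays at least $y-\sigma$.

Take $X_t=(v,y)$, and let $\mathcal M$ be the set of its laws under stationary strategies. Under each $\Theta\in\mathcal M$, the conditional density of $y$ given $v$ is at most $1/\sigma$ on $[0,\Lambda+\sigma]$. So we may take $K=1+1/\zeta$. Each $\Theta$ itself describes a stationary strategy, namely bidding $y$.

Use Lemma 4.1 with $L=(\Gamma/\zeta^3)^2$. The assumption on $T$ gives $\delta=O(\zeta^6)$ and $J/T=O(1/L)$. The right side of (4) is then $O(\zeta^3GT)$.

**Equilibria.** For an input $X$, define
$$\ell_X(\lambda)=\max\{y,m(\lambda)\}-\sum_{i\ge1}\rho_i\ln\lambda_i,$$
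and let $\ell_\Theta$ be its mean under $\Theta$. This function is strictly convex and has a unique minimizer $\lambda^*=\lambda^*(\Theta)$ on $(0,\Lambda]^n$.

Subdifferentiation commutes with this expectation. The optimality conditions therefore give a randomized allocation $x^*$ to highest bidders such that
$$\lambda_i^*\,\mathbb E_\Theta[v_ix_i^*]\le\rho_i,\quad\text{with equality unless }\lambda_i^*=\Lambda.\tag{6}$$
This is a pacing equilibrium against $\Theta$, and the optimizer ties in it with probability zero. The same argument gives a *null equilibrium*, in which she always bids $0$ and pays nothing.

Let $\lambda^t$ be the multipliers used in round $t$. Put $\lambda^{*t}=\lambda^*(\Theta_t)$ and $\Delta_t=\ell_{\Theta_t}(\lambda^t)-\ell_{\Theta_t}(\lambda^{*t})\ge0$.

**Step 1: the gaps $\Delta_t$ are small.** Fix an epoch of one copy, so that $\lambda^*$ is constant. In a round handled by this copy, let $x_i$ indicate that learner $i$ wins, and put $d_i=v_ix_i-\rho_i/\lambda_i\in[-1,1]$. The vector $d$ is a subgradient of $\ell_{X_t}$ at $\lambda$. The update is $\lambda_i^+=\min\{\Lambda,\lambda_i(1-\eta d_i)\}$.

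Let $\Psi_i(z)=z-\lambda_i^*\ln z$. This function increases for $z\ge\lambda_i^*$, so applying the cap cannot increase it. Since $-\ln(1-z)\le z+z^2$ for $|z|\le1/2$,
$$d_i(\lambda_i-\lambda_i^*)\le\frac{\Psi_i(\lambda_i)-\Psi_i(\lambda_i^+)}\eta+\eta\Lambda .$$
On $[\rho_i,\Lambda]$, the function $\Psi_i$ varies by at most $\Lambda+\Lambda\ln(\Lambda/\rho_i)\le\Lambda^2/\rho_i$. Summing over learners, rounds and epochs, and using $n\le\Gamma$, gives
$$\sum_t\big(\ell_{X_t}(\lambda^t)-\ell_{X_t}(\lambda^{*t})\big)\le\Lambda\Gamma\Big(\frac{T/L+J}\eta+\eta T\Big)=O(\Lambda\zeta^3T).$$

Now apply (4) to $X\mapsto\max\{y,m(\lambda)\}-\max\{y,m(\lambda^*)\}$, where $\lambda$ and $\lambda^*$ belong to copy $j$ at time $t$. This function is bounded by $\Lambda$, and within an epoch it changes only when copy $j$ acts. The logarithmic terms of $\ell_X$ do not depend on $X$. We obtain
$$\mathbb E\sum_t\Delta_t=O(\Lambda\zeta^3T).\tag{7}$$

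**Step 2: a small gap gives nearly the equilibrium allocation.** Drop the index $t$ and put $r_i=\lambda_i/\lambda_i^*$. By (6), and because $r_i\le1$ when $\lambda_i^*=\Lambda$, we have $(\lambda_i-\lambda_i^*)\mathbb E_\Theta[v_ix_i^*]\ge\rho_i(r_i-1)$. Hence
$$\Delta\ge\mathbb E_\Theta\Big[\max\{y,m(\lambda)\}-yx_0^*-\sum_{i\ge1}\lambda_iv_ix_i^*\Big]+\sum_{i\ge1}\rho_i(r_i-1-\ln r_i).\tag{8}$$
Both the integrand and the last sum are nonnegative.

Let $F$ be the event that the optimizer wins under exactly one of $\lambda$ and $\lambda^*$. On $F$, the integrand is at least $|y-m(\lambda)|$. By the density bound, $|y-m(\lambda)|\le\sigma\zeta$ has probability at most $2\zeta$. Thus
$$\Theta(F)\le\frac{\Delta}{\sigma\zeta}+2\zeta.$$
By (7), this is $O(\zeta)$ in expectation, on average over the rounds.

**Step 3: comparison with the BSE.** Let $(\bar U,\bar P)\in\operatorname{conv}\mathcal E$ be the expected outcome of the equilibrium against $\Theta_t$, for a uniformly random $t$. Apply (4) to $v_0\mathbf 1\{y>m(\lambda)\}$ and to $y\mathbf 1\{y>m(\lambda)\}$, which are bounded by $1$ and $2\Lambda$. Together with Step 2, this shows that the optimizer's value per round is at most $\bar U+O(\zeta)$, and that
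$$\bar P\le\rho_0+\sigma+O(\Lambda\zeta).$$
Mixing with the null equilibrium gives $\mathrm{OPT}_\Lambda\ge\bar U-O(\Lambda\zeta/\rho_0)$. This proves the first claim.

**Removing the cap.** Let $a=\min_{i\ge1}\mathbb E v_i>0$ and $R=\sum_{i\ge0}\rho_i$. An equilibrium with some $\lambda_i=\Lambda$ has revenue at least $\Lambda a$. A mixture feasible in (2) has revenue at most $R$, so it gives such equilibria weight at most $R/(\Lambda a)$. All its other equilibria are also equilibria without the cap.

Replace the capped ones by the uncapped null equilibrium, which exists because $a>0$ makes the convex objective coercive. This gives
$$\mathrm{OPT}_\Lambda\le\mathrm{OPT}_\infty+R/(\Lambda a).$$
Finally, take $\Lambda=(\ln T)^{1/12}$ and $\zeta=\tilde\Theta((\ln T)^{-1/6})$. ∎

**Remark 5.1.** By (7) and the last sum in (8), the multipliers are close to $\lambda^*(\Theta_t)$ in most rounds, in a budget-weighted sense. Against a stationary optimizer, $\Theta_t$ is constant. The shuffled controllers then learn the pacing equilibrium against her perturbed bids.

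### 5.2 Second-price auctions

By Theorem 2.3, we only need a base algorithm that finds an equilibrium against stationary opponents.

*Proof of Theorem 2.5.* **The base algorithm.** Choose $\sigma\in(0,1)$ so that $\Lambda/\sigma$ is an integer. Each learner rounds $\lambda_iv_i$ to an adjacent multiple of $\sigma$, independently and without bias.

The platform does its accounting as if the optimizer's bid were rounded up to this grid and truncated at $\Lambda+\sigma$. This changes neither the winner nor the optimizer's payment, and it can only overstate a learner's payment. So the optimizer effectively has $K=\Lambda/\sigma+2$ bids.

Let $\pi_i(\lambda)$ be learner $i$'s expected recorded payment against a stationary strategy $S$. Because of the randomized rounding, $\pi_i$ is $(\Lambda/\sigma)$-Lipschitz in the $\ell_1$ norm.

In the first $M_0$ rounds of a session, all learners bid $0$. The platform uses the observed values and bids to form empirical versions $\hat\pi_i$, which are Lipschitz as well. By Brouwer's theorem, the projection of $\lambda+\rho-\hat\pi(\lambda)$ onto $[0,\Lambda]^n$ has a fixed point $\hat\lambda$, where $\rho=(\rho_1,\dots,\rho_n)$. No coordinate of $\hat\lambda$ is zero, since $\hat\pi_i=0$ when $\lambda_i=0$.

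For $M_0$ large in terms of $n,\Lambda,\sigma$, a finite net and Hoeffding's inequality give $\sup_{i,\lambda}|\hat\pi_i(\lambda)-\pi_i(\lambda)|\le\sigma$ with probability at least $1-\sigma$. In that case
$$\pi_i(\hat\lambda)\le\rho_i+\sigma,\qquad\text{and}\qquad\pi_i(\hat\lambda)\ge\rho_i-\sigma\ \text{ unless }\hat\lambda_i=\Lambda .$$
Call such a pair $(S,\hat\lambda)$ a *$\sigma$-equilibrium*.

The learners use $\hat\lambda$ for the rest of the session, with one exception. They all bid $0$ in round $s$ of the session if some learner's recorded spending plus $\Lambda$ exceeds $\rho_is$. This guarantees budget feasibility.

Let $Z_{i,N}$ be learner $i$'s recorded spending in the first $N$ rounds that use $\hat\lambda$. If round $s$ is an exception and $N$ such rounds precede it, then $s-N<(Z_{i,N}-\rho_iN+\Lambda)/\rho_i$ for some $i$. The increments of $Z_i$ are i.i.d. given $\hat\lambda$, with mean at most $\rho_i+\sigma$ in a $\sigma$-equilibrium. By Kolmogorov's maximal inequality, for large $M$ the expected fraction of rounds not using $\hat\lambda$ is $O(\sigma)$.

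So, uniformly in $S$, the pair $(U_M(S),P_M(S))$ is within $O(\sigma)$ of an average of outcomes of $\sigma$-equilibria. Here the constants depend on $\Lambda$ and the budgets.

**Passing to the limit.** Take any sequence of $\sigma$-equilibria with $\sigma\to0$. Along a subsequence, the multipliers converge to some $\lambda$, and the joint laws of $(v,b,\text{winner})$ converge weakly on a compact space. In the limit the winner is a highest bidder, since this condition is closed. Values and second prices are continuous, so the budget conditions of Definition 2.1 hold.

It remains to check that the limiting bid depends on $v$ only through $v_0$. This property says that
$$\mathbb E[\phi(b)\psi(v)]=\mathbb E\big[\phi(b)\,\mathbb E[\psi(v)\mid v_0]\big]$$
for all continuous $\phi,\psi$. It passes to the limit because $v$ always has law $\mathcal D$, and $\mathbb E[\psi(v)\mid v_0]$ can be approximated in $L^1(\mathcal D)$ by continuous functions.

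Thus every limit of outcomes of $\sigma$-equilibria lies in $\mathcal E$. The same argument, with bids truncated at $2\Lambda$, shows that $\mathcal E$ is compact. Hence $\limsup_{\sigma\to0}\mathrm{COM}_M\le\mathrm{OPT}_\Lambda$. Shuffle this base algorithm, and let $\sigma\to0$ so slowly with $T$ that $\varepsilon\to0$ in Theorem 2.3. ∎

## A Manipulating Two Controllers in First-price Auctions

We prove Theorem 2.2(2). Let $\theta=1/100$ and $a=\theta^3/6$. The budgets are $\rho_1=1/3$, $\rho_2=\theta^3/3$ and $\rho_0=11/15$. There are three equally likely types $(v_0,v_1,v_2)$: *main* $(a,1,0)$, *shared* $(0,\theta,\theta)$ and *prize* $(1,0,1)$.

**The BSE value.** In an equilibrium, let $x$ and $z$ be the fractions of main items and prizes that the optimizer wins. Then $3U=ax+z$ and $c:=3P\ge\lambda_1x+\lambda_2z$. Learner 1 either exhausts her budget or has $\lambda_1=\Lambda\ge100$. In both cases $\lambda_1\ge1/(1.01-x)$.

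We claim that $a(x-c/5)\le1-z$.

- If $\lambda_2\ge\lambda_1$, then $c\ge(x+z)/(1.01-x)\ge5x-100(1-z)$, because $5x^2-4.05x+1>0$. The claim follows since $20a\le1$.
- If $\lambda_2<\lambda_1$, learner 2 wins no shared items, so $\lambda_2(1-z)=\theta^3$. Either $\lambda_2z\ge5$, which gives $c\ge5x$, or $\lambda_2<6$, which gives $1-z>a$.

Hence $3U\le1+ac/5$, and $\mathrm{OPT}_\Lambda\le(1+0.44a)/3$.

**The manipulation.** Let $\tau=\lceil3/(\eta\theta)\rceil$, and use periods of $\tau/\theta$ rounds. Call the first $\tau$ rounds of each period its *release*. The optimizer bids $1.01\lambda_2$ on every prize. Outside releases, she bids $1.01\lambda_1$ on each main item with probability $1/2$. In all other cases she bids $0$. Her expected value per round is $(1+0.495a)/3-o(1)$, so it remains to check her budget.

Let $I_t$ indicate a main item on which she bids $0$, and let $I_t'$ indicate a shared item during a release. By induction, $\lambda_1\le\alpha_t$ and $\lambda_2\le\beta_t$, where $(\alpha_1,\beta_1)=(\rho_1,\rho_2)$ and
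$$\alpha_{t+1}=\alpha_t+\eta\big(\tfrac13-I_t\alpha_t\big),\qquad\beta_{t+1}=\beta_t+\eta\big(\tfrac{\theta^3}3-\theta I_t'(\beta_t-\alpha_t)\big).$$

We have $\mathbb E\alpha_t\le2$ always, and $\mathbb E\alpha_t\le1+(1-\eta/3)^s$ after $s$ rounds of a release. Over a period, $(\mathbb E\beta_t-1)^+$ therefore contracts by a factor $1/e$ and gains at most $3\theta$. So $\mathbb E\beta_t\le1+8\theta$ always. The expected payment per round is then at most
$$1.01\,(2/6+1.08/3)<0.71<\rho_0.$$

Finally, $w_t=(\alpha_t,\beta_t)$ obeys an affine recursion with independent triangular matrices $A_t$. Their means $\bar A_t$ satisfy $\|A_t-\bar A_t\|=O(\eta)$, and a product of $s$ consecutive means has norm $O(e^{-\Omega(\eta s)})$. The terms of
$$w_t-\mathbb Ew_t=\sum_{s<t}\bar A_{t-1}\cdots\bar A_{s+1}(A_s-\bar A_s)w_s$$
are orthogonal. Thus $\mathbb E\|w_t-\mathbb Ew_t\|^2\le O(\eta)\max_{s<t}\mathbb E\|w_s\|^2$, which is $O(\eta)$ for small $\eta$.

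Replacing $\alpha_t,\beta_t$ by their means changes our bound on the total payment by $O(\sqrt\eta\,T)$ in $L^1$, and leaves a sum of independent bounded variables. So the payment exceeds $\rho_0T$ with probability $o(1)$. Quitting just before that happens costs $o(T)$. ∎

## B A Logarithmic Rate Is Necessary in Theorem 4.2

**Proposition B.1.** *Consider any random grouping of rounds into sessions of length $M\ge2$, chosen independently of the inputs. There is an adversary with three possible inputs for which a typical session is at total variation distance $\Omega(1/\ln T)$ from every mixture of i.i.d. sequences.*

Here a typical session is drawn from the normalized expected counting measure of complete sessions.

*Proof.* Let $\mathcal X=\mathbb Z_3$. The adversary draws a uniform phase $\phi$ and uses
$$\mu_t(x)=\tfrac13\big(1+\cos(\omega t+\phi-2\pi x/3)\big).$$
Averaging over $\phi$, inputs $X,X'$ that are $d$ rounds apart satisfy
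$$\Pr[X'=X+1]-\Pr[X'=X-1]=\tfrac{\sqrt3}6\sin(\omega d).$$
Under any mixture of i.i.d. sequences, this difference is zero.

Let $d\in[1,T]$ be the random gap between the first two rounds of a typical session. The sine integral satisfies $\mathrm{Si}(u)\ge\mathrm{Si}(2\pi)>1.4$ for $u\ge\pi$, and $\mathrm{Si}(u)\le u$ for $u\ge0$. Therefore
$$\int_{1/T}^{\pi}\mathbb E\sin(\omega d)\,\frac{d\omega}\omega=\mathbb E\big[\mathrm{Si}(\pi d)-\mathrm{Si}(d/T)\big]\ge0.4 .$$
So some $\omega$ has $\mathbb E\sin(\omega d)\ge0.4/\ln(\pi T)$. ∎
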